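\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Composition operators and the Poisson formula]{Composition operators on a half plane and the Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Elliott and Jury that a holomorphic self-map of the right half-plane induces a bounded composition operator on $H^2$ exactly when it has a finite angular derivative $\lambda$ at infinity, the norm then being $\sqrt{\lambda}$. The operator is bounded by applying the Poisson formula twice, and Schwarz's lemma identifies the bound with $\sqrt\lambda$. We also recover the essential norm, the spectral radius, and the norm on every $H^p$.
\end{abstract}
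\maketitle

\section{Introduction}
Every holomorphic self-map of the unit disc induces a bounded composition operator on the Hardy spaces. One classical proof of this fact, which goes back to Littlewood's subordination principle \cite{Littlewood}, composes a harmonic majorant of $|f|^p$ with the map and evaluates the result at the origin; see \cite[Chapters 1 and 2]{Duren}.

On a half-plane, boundedness is a real restriction. Matache \cite{Matache08} showed that it is equivalent to the existence of a finite angular derivative $\lambda$ at infinity, having proved earlier that no composition operator is compact \cite{Matache99}. Elliott and Jury \cite{EJ} simplified the proof and found that on $H^2$ the norm, the essential norm and the spectral radius all equal $\sqrt\lambda$. Their argument transfers the Julia--Carath\'eodory theorem from the disc, and then combines it with Nevanlinna--Pick positivity and the Schur product theorem to bound the adjoint on the span of the reproducing kernels. The result has since been extended to weighted Bergman spaces by Elliott and Wynn \cite{EW}, and to Zen spaces by Chalendar and Partington \cite{CP} and Kucik \cite{Kucik}. The last paper also derives the boundedness criterion from Carleson measure estimates, but relies on \cite{EJ} for the norm.

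We show here that the harmonic majorant argument gives the exact norm on the half-plane, once the point of evaluation is sent to infinity. The upper bound then takes a single chain of inequalities. Beyond the reproducing property of $H^2$, the only function theory needed is the Poisson formula for bounded harmonic functions and Schwarz's lemma; the one fact we use about angular derivatives is proved in a few lines. Positive kernels, Carleson measures and the transfer to the disc are all avoided. The same chain of inequalities serves for every $0<p<\infty$, without inner-outer factorization.

The ingredients are classical. Obtaining Lebesgue measure as a limit of rescaled Poisson kernels is familiar from the ergodic theory of inner functions (see Letac \cite{Letac} and Aaronson \cite{Aaronson}), and Gordon and Hedenmalm \cite{GH} use subordination with a base point tending to infinity for composition operators on Dirichlet series. We have not found the device applied to the present theorem. The lower bound by reproducing kernels, and the passage from the norm to the essential norm and spectral radius, follow \cite{EJ}.

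\section{Preliminaries}
Write $\mathbb H=\{\Re z>0\}$. For $0<p<\infty$, a holomorphic function $f$ on $\mathbb H$ belongs to $H^p$ when
\begin{equation*}
\|f\|_p^p:=\sup_{x>0}\frac1{2\pi}\int_{-\infty}^\infty |f(x+iy)|^p\,dy
\end{equation*}
is finite. We drop the subscript when $p=2$. In the Hilbert space $H^2$, the functions $k_w(z)=1/(z+\overline w)$, $w\in\mathbb H$, satisfy
\begin{equation}\label{E:kernel}
f(w)=\langle f,k_w\rangle,\qquad \|k_w\|^2=\frac1{2\Re w}.
\end{equation}
Thus each $f\in H^2$ is bounded on every half-plane $\Re w\geq\epsilon>0$. For a holomorphic map $\varphi:\mathbb H\to\mathbb H$ we put $C_\varphi f=f\circ\varphi$. Whenever this operator is bounded on $H^2$, (\ref{E:kernel}) gives $C_\varphi^*k_w=k_{\varphi(w)}$.

The Poisson integral of a function $h$ on the imaginary axis is
\begin{equation*}
P[h](w)=\frac1\pi\int_{-\infty}^\infty\frac{\Re w}{|w-it|^2}\,h(it)\,dt,\qquad w\in\mathbb H.
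\end{equation*}
Its kernel is a probability density in $t$, and never exceeds $1/(\pi\Re w)$. We use the Poisson formula in the following textbook form; see \cite[Chapter I]{Garnett}.

\begin{prop}[Poisson]\label{P:poisson}
If $h$ is bounded and continuous on the imaginary axis, then $P[h]$ is the unique bounded harmonic function in $\mathbb H$ that extends continuously to the axis with values $h$.
\end{prop}

A non-tangential limit at infinity is a limit as $z\to\infty$ within each sector $|z|\leq K\Re z$. The map $\varphi$ has a \emph{finite angular derivative} $\lambda=\varphi'(\infty)$ at infinity if, non-tangentially, $\varphi(z)\to\infty$ and $z/\varphi(z)$ tends to the finite limit $\lambda$. Throughout the paper we set
\begin{equation}\label{E:c}
c=\inf_{z\in\mathbb H}\frac{\Re\varphi(z)}{\Re z}\in[0,\infty).
\end{equation}
The next statement is the classical theorem of Wolff, Carath\'eodory, and Landau and Valiron \cite{LV}. We include its deduction from Schwarz's lemma, which is also classical, to keep the proof self-contained.

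\begin{prop}[Angular derivative]\label{P:angular}
For every holomorphic $\varphi:\mathbb H\to\mathbb H$, the ratio $\varphi(z)/z$ has non-tangential limit $c$ at infinity. Hence $\varphi$ has a finite angular derivative $\lambda$ at infinity if and only if $c>0$, and then $\lambda=1/c$.
\end{prop}
\begin{proof}
The function $g(z)=\varphi(z)-cz$ satisfies $\inf_{w}\Re g(w)/\Re w=0$, and we must show that $g(z)/z\to0$. If $\Re g$ has a zero, then $g$ is constant and this is clear. Otherwise $g$ maps $\mathbb H$ into $\mathbb H$, and by Schwarz's lemma
\begin{equation*}
\left|\frac{g(z)-g(w)}{g(z)+\overline{g(w)}}\right|\leq\left|\frac{z-w}{z+\overline w}\right|.
\end{equation*}
Squaring both sides and subtracting them from $1$ gives the first of the inequalities
\begin{equation*}
\frac{\Re z\,\Re w}{|z+\overline w|^2}\leq\frac{\Re g(z)\,\Re g(w)}{|g(z)+\overline{g(w)}|^2}\leq\frac{\Re g(w)}{|g(z)+\overline{g(w)}|},
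\end{equation*}
and the second holds because $\Re g(z)\leq|g(z)+\overline{g(w)}|$. Fixing $w$ and letting $z\to\infty$ with $|z|\leq K\Re z$, we obtain
\begin{equation*}
\limsup\left|\frac{g(z)}{z}\right|\leq K\,\frac{\Re g(w)}{\Re w}.
\end{equation*}
The infimum of the right side over $w$ is $0$.
\end{proof}

\section{Main results}
\begin{thm}[Elliott--Jury]\label{T:main}
A holomorphic map $\varphi:\mathbb H\to\mathbb H$ induces a bounded operator $C_\varphi$ on $H^2$ if and only if it has a finite angular derivative $\lambda$ at infinity. When it does, $0<\lambda<\infty$ and $\|C_\varphi\|=\sqrt\lambda$.
\end{thm}
\begin{proof}
By Proposition~\ref{P:angular}, we need to show that $C_\varphi$ is bounded exactly when $c>0$, and that then $\|C_\varphi\|^2=1/c$.

If $C_\varphi$ is bounded, then for all $z\in\mathbb H$
\begin{equation}\label{E:lower}
\frac{\Re z}{\Re\varphi(z)}=\frac{\|C_\varphi^*k_z\|^2}{\|k_z\|^2}\leq\|C_\varphi\|^2,
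\end{equation}
so $c>0$ and $1/c\leq\|C_\varphi\|^2$.

Now suppose that $c>0$. Take $f\in H^2$ and $\epsilon>0$, and put $f_\epsilon(w)=f(w+\epsilon)$. This function is bounded and holomorphic on the closed half-plane, so $f_\epsilon=P[f_\epsilon]$. The bounded harmonic function $u=P[\,|f_\epsilon|^2\,]$ therefore satisfies
\begin{equation}\label{E:majorant}
|f_\epsilon(w)|^2\leq u(w)\leq\frac{2\|f\|^2}{\Re w},\qquad w\in\mathbb H,
\end{equation}
by the Cauchy--Schwarz inequality on the left, and by the bound $1/(\pi\Re w)$ for the Poisson kernel on the right.

Fix $x>0$. The function $z\mapsto u(\varphi(x+z))$ is bounded and harmonic on the closed half-plane, so it too is its own Poisson integral. Evaluating it at a real point $a>0$, and using both halves of (\ref{E:majorant}), we get
\begin{equation}\label{E:chain}
\begin{split}
\frac1{2\pi}\int_{-\infty}^\infty\frac{a^2}{a^2+y^2}\,|f_\epsilon(\varphi(x+iy))|^2\,dy
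&\leq\frac a2\,u(\varphi(x+a))\\
&\leq\frac{a\,\|f\|^2}{\Re\varphi(x+a)}\leq\frac{\|f\|^2}{c}.
\end{split}
\end{equation}
Let $a\to\infty$ and $\epsilon\to0$. The integrand tends to $|f(\varphi(x+iy))|^2$, so Fatou's lemma and a supremum over $x$ give $\|f\circ\varphi\|^2\leq\|f\|^2/c$.
\end{proof}

The supremum of the left side of (\ref{E:lower}) is $1/c$, so the proof also shows that $\|C_\varphi\|=\sup_z\|C_\varphi^*k_z\|/\|k_z\|$, which is the kernel supremum property noted in \cite{EJ}. The remaining results of that paper follow quickly. Below, $\|C_\varphi\|_e$ is the essential norm, the infimum of $\|C_\varphi-Q\|$ over compact operators $Q$, and $r(C_\varphi)$ is the spectral radius.

\begin{cor}
If $C_\varphi$ is bounded on $H^2$, then $\|C_\varphi\|_e=r(C_\varphi)=\sqrt\lambda$. In particular, $C_\varphi$ is not compact.
\end{cor}
\begin{proof}
The unit vectors $e_a=\sqrt{2a}\,k_a$ tend to $0$ pointwise as $a\to+\infty$, and hence weakly. For compact $Q$ we thus have $\|Q^*e_a\|\to0$, and
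\begin{equation*}
\|C_\varphi-Q\|\geq\lim_{a\to\infty}\|C_\varphi^*e_a\|=\lim_{a\to\infty}\left(\frac{a}{\Re\varphi(a)}\right)^{1/2}=\sqrt\lambda .
\end{equation*}
Since $\|C_\varphi\|_e\leq\|C_\varphi\|=\sqrt\lambda$, the essential norm is $\sqrt\lambda$.

If $z\to\infty$ non-tangentially, then so does $\varphi(z)=(c+o(1))z$, because $c>0$. By induction, the $n$th iterate of $\varphi$ has angular derivative $\lambda^n$. Theorem~\ref{T:main} gives $\|C_\varphi^n\|=\lambda^{n/2}$, and so $r(C_\varphi)=\sqrt\lambda$.
\end{proof}

The chain (\ref{E:chain}) makes no use of Hilbert space structure, and it also settles the other exponents.

\begin{cor}
For $0<p<\infty$, the operator $C_\varphi$ is bounded on $H^p$ if and only if $\varphi$ has a finite angular derivative $\lambda$ at infinity, and its norm is then $\lambda^{1/p}$.
\end{cor}
\begin{proof}
Let $c>0$ and $f\in H^p$. Averaging the subharmonic function $|f|^p$ over the disc with centre $w$ and radius $\Re w$ gives $|f(w)|^p\leq4\|f\|_p^p/\Re w$, so $f_\epsilon$ is again bounded. Put $u=P[\,|f_\epsilon|^p\,]$. For $\delta>0$, the subharmonic function $|f_\epsilon(w)|^p-u(w)-\delta\log|1+w|$ is at most $0$ on the imaginary axis and tends to $-\infty$ at infinity, so it is at most $0$ in $\mathbb H$. Letting $\delta\to0$ shows that $|f_\epsilon|^p\leq u$. Hence (\ref{E:majorant}) and (\ref{E:chain}) hold with $|f_\epsilon|^p$ and $\|f\|_p^p$ in place of $|f_\epsilon|^2$ and $\|f\|^2$, and $\|f\circ\varphi\|_p^p\leq\|f\|_p^p/c$.

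Conversely, suppose that $C_\varphi$ has finite norm $M$ on $H^p$. For $a>0$, the function $f(z)=(1+z/a)^{-2/p}$ has $\|f\|_p^p=a/2$. Integrating $|f\circ\varphi|^p$ along the line $\Re z=ax$, where $x>0$, we find that
\begin{equation*}
M^p\geq\frac1\pi\int_{-\infty}^\infty\frac{dy}{|1+a^{-1}\varphi(ax+iay)|^2}.
\end{equation*}
As $a\to\infty$, Proposition~\ref{P:angular} gives $a^{-1}\varphi(az)\to cz$ for each $z\in\mathbb H$. By Fatou's lemma,
\begin{equation*}
M^p\geq\frac1\pi\int_{-\infty}^\infty\frac{dy}{(1+cx)^2+c^2y^2}.
\end{equation*}
This forces $c>0$, and the right side then equals $1/(c(1+cx))$. Letting $x\to0$ gives $M^p\geq1/c=\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aaronson}
{\sc J.~Aaronson}, {\em Ergodic theory for inner functions of the upper half plane}, Ann. Inst. H. Poincar\'e Sect. B, 14 (1978), pp.~233--253.

\bibitem{CP}
{\sc I.~Chalendar and J.~R. Partington}, {\em Norm estimates for weighted composition operators on spaces of holomorphic functions}, Complex Anal. Oper. Theory, 8 (2014), pp.~1087--1095.

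\bibitem{Duren}
{\sc P.~L. Duren}, {\em Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{EJ}
{\sc S.~Elliott and M.~T. Jury}, {\em Composition operators on Hardy spaces of a half-plane}, Bull. Lond. Math. Soc., 44 (2012), pp.~489--495; arXiv:0907.0350.

\bibitem{EW}
{\sc S.~Elliott and A.~Wynn}, {\em Composition operators on weighted Bergman spaces of a half-plane}, Proc. Edinb. Math. Soc., 54 (2011), pp.~373--379; arXiv:0910.0408.

\bibitem{Garnett}
{\sc J.~B. Garnett}, {\em Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{GH}
{\sc J.~Gordon and H.~Hedenmalm}, {\em The composition operators on the space of Dirichlet series with square summable coefficients}, Michigan Math. J., 46 (1999), pp.~313--329.

\bibitem{Kucik}
{\sc A.~S. Kucik}, {\em Weighted composition operators on spaces of analytic functions on the complex half-plane}, arXiv:1610.00485, 2016.

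\bibitem{LV}
{\sc E.~Landau and G.~Valiron}, {\em A deduction from Schwarz's lemma}, J. London Math. Soc., 4 (1929), pp.~162--163.

\bibitem{Letac}
{\sc G.~Letac}, {\em Which functions preserve Cauchy laws?}, Proc. Amer. Math. Soc., 67 (1977), pp.~277--286.

\bibitem{Littlewood}
{\sc J.~E. Littlewood}, {\em On inequalities in the theory of functions}, Proc. London Math. Soc. (2), 23 (1925), pp.~481--519.

\bibitem{Matache99}
{\sc V.~Matache}, {\em Composition operators on Hardy spaces of a half-plane}, Proc. Amer. Math. Soc., 127 (1999), pp.~1483--1491.

\bibitem{Matache08}
{\sc V.~Matache}, {\em Weighted composition operators on $H^2$ and applications}, Complex Anal. Oper. Theory, 2 (2008), pp.~169--197.

\end{thebibliography}

\end{document}
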